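\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\tl}[1]{\underline{#1}}
\newcommand{\hd}[1]{\overline{#1}}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the hypergeometric formula\\
for Markov chains in a Dirichlet environment\\[2ex]
\large Une preuve courte de la formule hypergéométrique\\
pour les chaînes de Markov en environnement de Dirichlet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sabot expressed the Laplace transform of the edge occupation of a Markov
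chain in a Dirichlet environment, weighted by the probability of a spanning
tree, as a hypergeometric integral over a polyhedron of flows. We give a short
and self-contained proof. Once the divergence of the flow is treated as a
variable, the change of variables behind the formula splits into three maps
whose Jacobians can be read off. We also prove the differential system
satisfied by these integrals, including convergence and the vanishing of
boundary terms.

\medskip
\noindent\textbf{Résumé.}
Nous donnons une preuve courte de la formule de Sabot qui relie l'occupation
des arêtes en environnement de Dirichlet à une intégrale hypergéométrique. En
laissant varier la divergence du flot, on décompose le changement de variables
en trois applications de jacobien immédiat. Nous démontrons aussi le système
différentiel associé.
\end{abstract}

\section*{Version française abrégée}

Une chaîne de Markov tuée, de probabilités de transition $(p_e)$, définit un
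flot unitaire $(z_e)$, qui compte les passages moyens par chaque arête. La
formule de \cite{S06} repose sur le jacobien de $p\mapsto z$. Pour l'obtenir,
nous considérons toutes les fonctions positives $w$ sur les arêtes, sans
imposer leur divergence $s$. Si $r_x$ est la masse totale sortant de $x$ et si
$p$ s'obtient en normalisant $w$ en chaque sommet, on a $s=r(I-P)$.

Soit $N$ le complémentaire d'un arbre couvrant orienté. Les changements de
coordonnées
\[
(w_N,s)\longmapsto(w_N,r)\longmapsto(p_N,r)\longmapsto(p_N,s)
\]
ont pour jacobiens $1$, $\prod_{e\in N}p_e/w_e$ et $\det(I-P)$. Leur composée
conserve $s$, que l'on peut alors fixer: c'est la preuve du
théorème~\ref{main}. La section~3 traite du système différentiel.

\section{Introduction}

After averaging, a Markov chain in a Dirichlet environment becomes a walk
reinforced on directed edges \cite{ES}. In \cite[Section 2]{S06}, Sabot showed
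that the expected numbers of edge crossings of such a chain are described by
hypergeometric integrals of a hyperplane arrangement, in the sense of
\cite{OT}. The purpose of this note is to give a short proof of that theorem.

The note \cite{S06} indicates the change of variables to be made, from
transition probabilities to flows, and does not carry it out. It is carried out,
for stationary chains, in the appendix to the arXiv version of \cite{S11}. That
computation is called lengthy there, and the survey \cite[Section 3.2]{ST17}
omits it as technical. The stationary density is also a special case of the
main result of \cite{BST}, which is proved by a martingale argument and the
asymptotics of a Gaussian integral. One consequence of the formula, the
invariance of Dirichlet environments under time reversal, has short proofs by
moments \cite{ST11,ST17}, but these do not give the law of the flow.

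We keep Sabot's change of variables and remove the determinant computation. The
idea is to impose the conservation law of the flow only at the end. Without that
constraint one can pass from flows to transition probabilities in three steps,
each of which is affine in the variables it changes. The intermediate
coordinates are those of the classical representation of a Dirichlet vector by
gamma variables. We have not found this argument in the literature. Its only
other ingredient is the matrix-tree theorem \cite{Tutte}, whose usual proof we
recall. Section~3, which is not needed for the main theorem, deals with the
differential system of \cite[Section 3]{S06}.

Here is the model. Let $G=(V,E)$ be a finite directed graph, with
$V=U\sqcup\{\delta\}$, and fix $x_0\in U$. An edge $e$ goes from its tail
$\tl e$ to its head $\hd e$. We assume that no edge leaves $\delta$, and that
every $x\in U$ can be reached from $x_0$, and can reach $\delta$, along directed
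paths.

\begin{definition}
Paths and cycles are simple, and may use edges in either direction unless they
are called directed. A \emph{spanning tree} is a set of edges that connects $V$
and has no cycle. A spanning tree $T$ is \emph{directed} if each $x\in U$ is the
tail of exactly one of its edges, written $T(x)$. For $S\subset E$ and
$w\in\R^E$ we put $w_S=(w_e)_{e\in S}$ and $\pi_S(w)=\prod_{e\in S}w_e$.
\end{definition}

Directed spanning trees exist: choose at each $x$ the first edge of a shortest
directed path to $\delta$.

An \emph{environment} is a family $p\in(0,1]^E$ with $\sum_{\tl e=x}p_e=1$ for
all $x\in U$. The set of environments is denoted by $\tilde\Delta$. Given weights
$\alpha_e>0$, put $\beta_x=\sum_{\tl e=x}\alpha_e$. The Dirichlet law on
$\tilde\Delta$ is
\begin{equation}\label{dir}
\mu^{(\alpha)}(dp)=C_\alpha\prod_{e\in E}p_e^{\alpha_e-1}\prod_{e\in N}dp_e,
\qquad
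C_\alpha=\frac{\prod_{x\in U}\Gamma(\beta_x)}{\prod_{e\in E}\Gamma(\alpha_e)},
\end{equation}
where $N$ is any set obtained from $E$ by deleting one outgoing edge at each
$x\in U$. The corresponding expectation is $\E^{(\alpha)}$.

Let $P$ be the $U\times U$ transition matrix of the chain that follows $p$ and is
killed at $\delta$. Its Green function is $G^p=\sum_{k\ge0}P^k=(I-P)^{-1}$.
Started from $x_0$, the chain crosses the edge $e$ on average
\[
z_e(p)=G^p(x_0,\tl e)\,p_e>0
\]
times.

\section{The arrangement of flows and the change of variables}

Elements of $\R^U$ are row vectors. Put $b_e=\one_{\tl e}-\one_{\hd e}\in\R^U$,
with $\one_\delta=0$. The divergence of $w\in\R^E$ is $\dive w=\sum_e w_eb_e$.
The hyperplanes $\{z_e=0\}$ form an arrangement in the affine space of unit flows
\[
\HH=\{z\in\R^E:\ \dive z=\one_{x_0}\},
\]
and we integrate over its chamber $\Delta=\HH\cap(0,\infty)^E$. We write
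$z_x=\sum_{\tl e=x}z_e$. The following facts are classical.

\begin{proposition}\label{trees}
(i) If $T$ is a directed spanning tree, the matrix $B_T$ with rows $b_{T(x)}$,
$x\in U$, has determinant $1$.

(ii) For every environment, $\det(I-P)=\sum_{T\ \mathrm{directed}}\pi_T(p)$.

(iii) For every spanning tree $T$, the linear map $w\mapsto(w_{T^c},\dive w)$
has determinant $\pm1$.
\end{proposition}

\begin{proof}
(i) The matrix is unitriangular when $U$ is ordered by the distance to $\delta$
in $T$.

(ii) Row $x$ of $I-P$ is $\sum_{\tl e=x}p_eb_e$. Expanding by multilinearity
gives one term for each choice of an outgoing edge at every vertex. If the chosen
edges form a tree, (i) applies. Otherwise they contain a directed cycle, whose
rows add up to zero.

(iii) Up to sign, the determinant is that of $(b_e)_{e\in T}$. Reversing edges
only changes the signs of these vectors, so (i) applies.
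\end{proof}

By (iii), $z_{T^c}$ is a system of affine coordinates on $\HH$, and the measure
$dz=\prod_{e\notin T}dz_e$ is the same for all spanning trees $T$. The positively
oriented logarithmic form attached to $T$ in \cite{S06} is, on $\Delta$, the
measure $\omega_T=\prod_{e\notin T}dz_e/z_e$. For real weights $\alpha$ and
$\lambda\in\C^E$, the hypergeometric integrals of $G$ are
\begin{equation}\label{hyp}
I_T^{(\alpha)}(\lambda)=\int_\Delta e^{-\langle\lambda,z\rangle}
\prod_{e\in E}z_e^{\alpha_e}\;\omega_T ,
\end{equation}
whenever they converge absolutely.

Sabot's theorem concerns these integrals for a second graph $\hat G$. Split each
$x\in U$ into two vertices $x_-$ and $x_+$, joined by an edge
$\hat e_x=(x_-,x_+)$ of weight $-\beta_x$. Edges that entered $x$ now enter
$x_-$, edges that left $x$ now leave $x_+$, and they keep their weights
$\alpha_e>0$. The base point is $(x_0)_-$. A unit flow on $\hat G$ is a unit
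flow $z$ on $G$ extended by $z_{\hat e_x}=z_x$. The directed spanning trees of
$\hat G$ are the sets $\hat T=T\cup\{\hat e_x:x\in U\}$, with $T$ directed in
$G$, and $\omega_{\hat T}=\omega_T$. So, for $\lambda\in\C^E$ extended by zero
on the new edges, the integral \eqref{hyp} of $\hat G$ is
\[
\hat I_{\hat T}^{(\alpha)}(\lambda)=\int_\Delta e^{-\langle\lambda,z\rangle}\,
\frac{\prod_{e\in E}z_e^{\alpha_e}}{\prod_{x\in U}z_x^{\beta_x}}\;\omega_T .
\]

\begin{theorem}[Sabot \cite{S06}]\label{main}
Let $T$ be a directed spanning tree of $G$ and let $\lambda\in\C^E$ satisfy
$\Re\lambda_e\ge0$ for all $e$. Then $\hat I_{\hat T}^{(\alpha)}(\lambda)$
converges absolutely, and
\[
C_\alpha\,\hat I_{\hat T}^{(\alpha)}(\lambda)
=\E^{(\alpha)}\left[e^{-\langle\lambda,z(p)\rangle}\,
\frac{\prod_{e\in T}p_e}{\det(I-P)}\right].
\]
The identity remains true when $e^{-\langle\lambda,\cdot\rangle}$ is replaced on
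both sides by any bounded measurable function on $\Delta$.
\end{theorem}

\begin{proof}
For an arbitrary $w\in(0,\infty)^E$, set
\[
r_x=\sum_{\tl e=x}w_e,\qquad p_e=\frac{w_e}{r_{\tl e}},\qquad s=\dive w .
\]
The map $w\mapsto(p,r)$ is a bijection onto $\tilde\Delta\times(0,\infty)^U$, and
\begin{equation}\label{key}
s=\sum_{x\in U}r_x\sum_{\tl e=x}p_eb_e=r(I-P).
\end{equation}
Hence $s=\one_{x_0}$ if and only if $r=G^p(x_0,\cdot)$, that is, $w=z(p)$. So
$p\mapsto z(p)$ is a diffeomorphism from $\tilde\Delta$ onto $\Delta$, with
inverse $p_e=z_e/z_{\tl e}$.

To find its Jacobian, let $N=E\setminus T$, leave $s$ free, and consider the
changes of coordinates
\[
(w_N,s)\ \longmapsto\ (w_N,r)\ \longmapsto\ (p_N,r)\ \longmapsto\ (p_N,s).
\]
Each arrow fixes one block of variables, so its Jacobian is that of the other
block.
\begin{enumerate}
\item With $w_N$ fixed, $w_{T(x)}=r_x+\text{const}$, so $s=rB_T+\text{const}$.
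The Jacobian is $1$.
\item With $r$ fixed, $p_e=w_e/r_{\tl e}$. The Jacobian is
$\prod_{e\in N}p_e/w_e$.
\item With $p_N$ fixed, $P$ is fixed and $s=r(I-P)$. The Jacobian is $\det(I-P)$.
\end{enumerate}
The composite map fixes $s$. The product of the three Jacobians is therefore the
Jacobian of $w_N\mapsto p_N$ at fixed $s$, at every point. Taking $s=\one_{x_0}$
gives
\begin{equation}\label{jac}
\prod_{e\in N}\frac{dp_e}{p_e}=\det(I-P)\prod_{e\in N}\frac{dz_e}{z_e}.
\end{equation}
By \eqref{dir} and \eqref{jac}, under the diffeomorphism $p\mapsto z$ we have
\[
\frac{\pi_T(p)}{\det(I-P)}\,\mu^{(\alpha)}(dp)
=C_\alpha\prod_{e\in E}p_e^{\alpha_e}\;\omega_T
=C_\alpha\,\frac{\prod_{e\in E}z_e^{\alpha_e}}{\prod_{x\in U}z_x^{\beta_x}}\;
\omega_T .
\]
This positive measure has mass at most $1$ by Proposition~\ref{trees}(ii), so
any bounded measurable function can be integrated against it.
\end{proof}

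The weights $\pi_T(p)/\det(I-P)$ add up to $1$. Summing the theorem over directed
trees thus shows that the law of $z(p)$ is
\begin{equation}\label{law}
C_\alpha\,\frac{\prod_{e\in E}z_e^{\alpha_e-1}}{\prod_{x\in U}z_x^{\beta_x}}
\Bigl(\sum_{T\ \mathrm{directed}}\pi_T(z)\Bigr)\,dz .
\end{equation}

This contains the stationary formula of \cite[arXiv version, Lemma 2]{S11}.
Indeed, take a strongly connected graph with a marked edge $e_0=(a,a')$, redirect
$e_0$ to a new vertex $\delta$, and put $x_0=a'$. Then $\Delta$ is the set of
positive divergence-free flows of the original graph with $z_{e_0}=1$, and $z(p)$
is the stationary edge measure with that normalization. The directed spanning
trees consist of $e_0$ together with a spanning tree of the original graph
directed towards $a$. With these identifications \eqref{law} is the stationary
formula.

\section{The Gauss--Manin connection}

We now allow arbitrary real weights $\alpha$ and all spanning trees, directed or
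not. Let $\Lambda\subset\C^E$ be an open set on which all the integrals
$I_T=I_T^{(\alpha)}$ of \eqref{hyp} converge absolutely.
Proposition~\ref{conv} below provides such a set for $\hat G$.

Let $\gamma$ be a cycle with a chosen orientation, or a path oriented from $x_0$
to $\delta$. Its signed indicator $\chi_\gamma\in\R^E$ equals $1$ on the edges
traversed forwards, $-1$ on those traversed backwards, and $0$ elsewhere. Put
$l_\gamma(\lambda)=\langle\lambda,\chi_\gamma\rangle$. For such a path $\sigma$
and a cycle $C$, define operators on vectors $I=(I_T)$ by
\[
(\Omega_\sigma I)_T=\one_{\sigma\subset T}\,I_T,\qquad
(\Omega_CI)_T=
\begin{cases}
\displaystyle\sum_{f\in C}\chi_C(e)\chi_C(f)\,\alpha_f\,I_{T+e-f}
&\text{if }C\setminus T=\{e\},\\[1ex]
0&\text{if }|C\setminus T|>1,
\end{cases}
\]
where $T+e-f$ is the spanning tree $(T\cup\{e\})\setminus\{f\}$.

\begin{theorem}[Sabot \cite{S06}]\label{gm}
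At every point of $\Lambda$ where no $l_C$ vanishes,
\[
dI=-\Bigl(\sum_\sigma dl_\sigma\,\Omega_\sigma
+\sum_C\frac{dl_C}{l_C}\,\Omega_C\Bigr)I .
\]
\end{theorem}

The relations \eqref{decomp} and \eqref{ibp} below are those indicated in
\cite{S06}. What we add is their analytic justification. We do not revisit the
commutation relations between the operators $\Omega_\sigma$ and $\Omega_C$, which
are also stated there.

\begin{proof}
Write $I_T=\int_\Delta\phi_T\,dz$, with
$\phi_T=e^{-\langle\lambda,z\rangle}\prod_ez_e^{\alpha_e}/\pi_{T^c}(z)$. Since
$\Lambda$ is open and $z_e\le\varepsilon^{-1}\exp(\varepsilon\sum_fz_f)$ on
$\Delta$, each $z_e\phi_T$ is dominated by an integrable function, locally
uniformly in $\lambda$. We may therefore differentiate under the integral sign.

Fix $T$. Let $\sigma$ be its path from $x_0$ to $\delta$. For $e\notin T$, let
$C_e$ be the cycle of $T\cup\{e\}$, oriented along $e$. On $\HH$,
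\begin{equation}\label{decomp}
z=\chi_\sigma+\sum_{e\notin T}z_e\,\chi_{C_e},
\end{equation}
because both sides are unit flows and they agree outside $T$. Consequently
\[
dI_T=-I_T\,dl_\sigma-\sum_{e\notin T}dl_{C_e}\int_\Delta z_e\phi_T\,dz .
\]
It remains to show that, for $e\notin T$, $C=C_e$ and $F=z_e\phi_T$,
\begin{equation}\label{ibp}
l_C\int_\Delta F\,dz=\sum_{f\in C}\chi_C(f)\,\alpha_f\,I_{T+e-f}.
\end{equation}
In the coordinates $z_{T^c}$, formula \eqref{decomp} gives
$\partial z_f/\partial z_e=\chi_C(f)$. Hence
\[
\frac{\partial F}{\partial z_e}
=-l_CF+\sum_{f\in C}\chi_C(f)\,\alpha_f\,\frac F{z_f},
\qquad\text{and}\qquad \frac F{z_f}=\phi_{T+e-f}\quad(f\in C).
\]
So \eqref{ibp} says that $\partial F/\partial z_e$ has integral zero.

By Fubini's theorem, on almost every interval cut out of $\Delta$ by a line in
the direction of the coordinate $z_e$, the functions $F$ and $F/z_f$ $(f\in C)$
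are integrable. Then so is $\partial F/\partial z_e$, and $F$ has a limit at each
end of the interval. At an infinite end the limit is zero, since $F$ is
integrable. At a finite end some $z_f$ with $f\in C$ vanishes linearly, and the
limit is zero since $F/z_f$ is integrable. This proves \eqref{ibp}.
\end{proof}

The system involves the undirected spanning trees of $\hat G$, which
Theorem~\ref{main} does not cover. As some weights of $\hat G$ are negative, the
convergence of these integrals needs a proof.

\begin{proposition}\label{conv}
Let $\alpha_e>0$ for all $e\in E$. For every spanning tree of $\hat G$, the
integral \eqref{hyp} of $\hat G$ converges absolutely on the open set defined by
$\Re(\lambda_e+\lambda_{\hat e_{\tl e}})>0$ for all $e\in E$.
\end{proposition}

\begin{proof}
We first show that, on any graph satisfying the assumptions of Section~1, every
spanning tree $S$ satisfies
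\begin{equation}\label{dom}
\omega_S\le|E|^{n}\sum_{T\ \mathrm{directed}}\omega_T,\qquad n=|U|.
\end{equation}
Fix $z\in\Delta$ and put $A_1=U$. For $k=1,\dots,n$, let $e_k$ carry the largest
flow among the edges from $A_k$ to $V\setminus A_k$, and put
$A_{k+1}=A_k\setminus\{\tl{e_k}\}$. The edges $e_k$ form a directed spanning tree
$T$. Since $\dive z\ge0$, the flow entering $A_k$ is at most the flow leaving it.
So $z_f\le|E|\,z_{e_k}$ for every edge $f$ with exactly one endpoint in $A_k$.

Both $(\one_{A_k})_{k\le n}$ and $(b_f)_{f\in S}$ are bases of $\R^U$, so the
matrix $(\langle\one_{A_k},b_f\rangle)$ is invertible. A nonzero term of its
determinant gives an enumeration $f_1,\dots,f_n$ of $S$ in which $f_k$ has
exactly one endpoint in $A_k$. Therefore $\pi_S(z)\le|E|^n\pi_T(z)$. As
$\omega_S=\pi_S(z)\,dz/\pi_E(z)$, this proves \eqref{dom}.

Now apply \eqref{dom} to $\hat G$. On the stated open set the exponential factor
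has modulus at most $1$, and each directed tree contributes a finite integral by
Theorem~\ref{main} with $\lambda=0$.
\end{proof}

\end{document}
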